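\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\be}{{\bf 1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sq}{$\square$}

\title{Fusion categories of rank at most 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract} We prove that every fusion category with at most four simple
objects over an algebraically closed field of characteristic 0 is spherical.
This completes the classification of fusion categories of rank 3 and of
Grothendieck rings of fusion categories of rank 4, both of which were known
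only for pivotal categories. In the appendix we restrict the fields generated
by dimensions in any fixed rank.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field of characteristic 0, and we refer to
\cite{ENO,EGNO} for the basic theory of fusion categories. The rank of a fusion
category $\cC$ is the number of its simple objects up to isomorphism. We write
$K(\cC)$ for the Grothendieck ring, $\dim(\cC)$ for the global dimension and
$\FPdim(\cC)$ for the Frobenius-Perron dimension. The category is called
pseudo-unitary if these two dimensions coincide.

Classification by rank began with the theorem of V.~Ostrik \cite{O1} that there
are exactly four fusion categories of rank 2. He also asked whether the number
is finite in every rank. Later he classified the {\em pivotal} fusion
categories of rank 3 \cite{O2}, and recently J.~Dong, S.~Palcoux and A.~Plessis
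\cite{DPP} determined the Grothendieck rings of the {\em pivotal} fusion
categories of rank 4. Conjecturally every fusion category is pivotal
\cite[Conjecture 2.8]{ENO}, but to our knowledge this was open already in rank
3. There it was known only that a counterexample must have very large fusion
coefficients \cite[Theorem 5.8]{O2}. In particular, rank 2 was the last rank in
which the number of all fusion categories was known to be finite.

\medskip
{\bf Main Theorem.} Every fusion category $\cC$ of rank at most 4 admits a
spherical structure. Moreover, either some Galois conjugate of $\cC$ is
pseudo-unitary, or $\cC$ has rank 4, $\dim(\cC)=5$ and
$\FPdim(\cC)=\frac{15+5\sqrt5}{2}$.

\medskip
The second alternative occurs for the product of the two categories with
Yang-Lee fusion rules. The proof uses neither of the two classifications above
and needs no computer. Combining the Main Theorem with \cite[Theorem 1.1]{O2},
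\cite[Theorem 1.1]{DPP} and Ocneanu rigidity \cite[Theorem 2.28]{ENO} we get

\medskip
{\bf Corollary.} (a) A fusion category of rank 3 is one of the following: a
pointed category with group $\BZ/3\BZ$; the even part of the category of quantum
$sl_2$ at a 7th root of unity; an Ising category; $\mathrm{Rep}(S_3)$ or a
twisted version of it; a Galois conjugate of the category associated with the
$E_6$ subfactor.

(b) Exactly fifteen based rings of rank 4 admit a categorification, namely
those in \cite[Table 1]{DPP}.

(c) There are only finitely many fusion categories of rank at most 4.

\medskip
As in \cite{O2}, we study $\cC$ through its sphericalization. Our main tool is
an estimate for representations of $SL_2(\BZ/N\BZ)$, which A.~Schopieray
\cite{Sch} used to bound character sums of the conjugates of $1/\dim(\cC)$ for
spherical $\cC$. A direct application of his theorem to the sphericalization
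loses a factor of 2. Proposition 2.1 below recovers enough of this loss, and it
controls $\dim(\cC)$ and $\FPdim(\cC)$ together. For pivotal categories, the
situation of Section 2.4 was considered in \cite[Section 4.1]{DPP}, where
$\FPdim(\cC)$ is bounded by a different argument.

\medskip
{\bf Remark.} We do not settle the pivotality conjecture or the finiteness
question in any rank greater than 4. In rank 5 there is room for more
characters outside the Galois orbit of the dimension, and our estimates are no
longer sufficient. The Appendix contains what we can prove about the finiteness
question in arbitrary rank.

\section{Proof of the Main Theorem}
Every fusion category is defined over $\overline\BQ$, see \cite{ENO}, so we may
work over $\BC$ and form Galois conjugates. Let $\cC$ have rank $r\le 4$, and put
$$D=\dim(\cC),\qquad f=\FPdim(\cC).$$
The plan is as follows. We attach two rings to $\cC$, one having $f$ and the
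other having $D$ among its formal codegrees. The $S$-matrix of the center of the
sphericalization links these rings, and it gives divisibility relations and
inequalities between their codegrees. We then assume that no conjugate of $D$
equals $f$ and go through the possible degrees of $f$ over $\BQ$.

\subsection{The category $\cC$ has two Grothendieck rings}
Let $\tC$ be the sphericalization of $\cC$, see \cite[Remark 3.1]{ENO} and
\cite[Section 7.21]{EGNO}. It is a spherical fusion category of dimension $2D$
with a forgetful tensor functor to $\cC$. Each simple object of $\cC$ has exactly
two simple lifts to $\tC$, and they differ by tensoring with the nontrivial lift
$\delta$ of $\be$. We have $\delta\otimes\delta=\be$ and $\dim(\delta)=-1$. The
identity maps of the underlying objects make $\delta$ an object of the Drinfeld
center $Z(\tC)$, with trivial self-braiding.

Put $K^\pm=K(\tC)/(\delta\mp1)$, so that $K^+=K(\cC)$. A choice of one lift of
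each simple object gives a $\BZ$-basis $B$ of both rings. Let $\Phi^\pm$ be the
set of homomorphisms $K^\pm\to\BC$, and let $\Phi=\Phi^+\sqcup\Phi^-$. The
Frobenius-Perron character $\fp$ lies in $\Phi^+$ and the dimension character $d$
lies in $\Phi^-$. Thus $K^\pm\otimes\BC$ is a semisimple algebra of dimension
$r\le4$ with a one dimensional representation. Hence it is commutative and
$|\Phi^\pm|=r$. For $\phi\in\Phi$ define the {\em codegree}
$$f_\phi=\sum_{X\in B}\phi(X)\phi(X^*)=\sum_{X\in B}|\phi(X)|^2.$$
It is a totally positive algebraic integer, and $2f_\phi$ is the corresponding
formal codegree of $\tC$. We have $f_d=D$, $f_\fp=f$ and
$f_{\sigma\phi}=\sigma(f_\phi)$ for $\sigma\in\Gal(\overline\BQ/\BQ)$. The
orthogonality relations in $K(\tC)$ give
\begin{equation}\label{orth}
\sum_{\phi\in\Phi^\pm}\frac{\phi(y)}{f_\phi}=[y:\be]\pm[y:\delta]
\qquad(y\in K(\tC)),
\end{equation}
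\begin{equation}\label{det}
\prod_{\phi\in\Phi^\pm}f_\phi=\big|\det(\phi(X))_{\phi\in\Phi^\pm,\,X\in B}\big|^2.
\end{equation}
The right side of \eqref{det} is the absolute value of the discriminant of the
order $K^\pm$.

Let $L$ be the field generated by the values of $d$. It is a real abelian field
\cite[Corollary 8.53]{ENO}. The group $\Gamma=\Gal(L/\BQ)$ acts simply
transitively on the Galois orbit of $d$, so $[L:\BQ]\le r$.

\medskip
{\bf Lemma 2.1.} We have $f_\phi\le f$ for all $\phi\in\Phi$. If $f_\phi=f$ for a
real valued $\phi\in\Phi^-$, then $\cC$ admits a spherical structure.

{\bf Proof.} The first claim follows from $|\phi(X)|\le\fp(X)$. In the case of
equality, $\phi(X)=\omega(X)\fp(X)$ with $\omega(X)=\pm1$ for all simple
$X\in\tC$. As $\phi$ and $\fp$ are both multiplicative,
$\omega(W)=\omega(X)\omega(Y)$ whenever $W$ occurs in $X\otimes Y$. Since
$\omega(\delta)=-1$, the simple objects with $\omega=1$ span a fusion subcategory
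containing exactly one lift of each simple object of $\cC$. This subcategory is
spherical, and it is equivalent to $\cC$. \sq

\subsection{The center links the two rings}
The category $Z(\tC)$ is modular and both of its Gauss sums equal $2D$, see
\cite{M}. Let $S$ be its $S$-matrix, normalized to be unitary, and let $T$ be the
diagonal matrix of twists. Then $S$ is symmetric and $(ST)^3=S^2$. Let
$F:Z(\tC)\to\tC$ be the forgetful functor and $I$ its adjoint. By
\cite[Theorems 2.5 and 2.13]{O2} we have $I(\be)=\bigoplus_{\phi\in\Phi}V_\phi$,
where the $V_\phi$ are distinct simple objects with twist 1, $V_d=\be$, and
\begin{equation}\label{row}
S_{V_\phi,Y}=\frac{\phi(F(Y))}{2f_\phi}\qquad\mbox{for all simple }Y\in Z(\tC).
\end{equation}
(The two usual conventions for $S$ differ by replacing $V_\phi$ with its dual. We
label the summands so that \eqref{row} holds.) Define a symmetric matrix $M$ and
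numbers $x_\phi$ by
$$M(\phi,\psi)=2S_{V_\phi,V_\psi}=\frac{\phi(F(V_\psi))}{f_\phi}
=\frac{\psi(F(V_\phi))}{f_\psi},\qquad x_\phi=f_\phi M(\phi,\fp).$$

{\bf Lemma 2.2.} Let $\phi,\psi\in\Phi$ and $\sigma\in\Gal(\overline\BQ/\BQ)$.

(a) $M(\sigma d,\psi)=1/\sigma(f_\psi)$.

(b) The sums of $M(\phi,\psi)$ over $\phi\in\Phi^+$ and over $\phi\in\Phi^-$ both
equal 1.

(c) $f_\psi\in L$, the number $D/f_\psi$ is an algebraic integer, and
$f_\psi/\sigma(f_\psi)$ is a unit.

(d) $x_\phi$ is a totally positive algebraic integer,
$\sigma(x_\phi)=x_{\sigma\phi}$, $x_d=D/f$, and
$$\sum_{\phi\in\Phi^-}\frac{x_\phi}{f_\phi}=1=\sum_{\phi\in\Phi^-}\frac1{f_\phi}.$$

(e) $D\in\BQ(f)$.

{\bf Proof.} (a) We have $M(d,\psi)=\psi(\be)/f_\psi$ and
$\sigma(M(\phi,\psi))=M(\sigma\phi,\psi)$.

(b) By adjunction $F(V_\psi)$ contains $\be$ once. It does not contain $\delta$.
Indeed, $F(I(\be))$ is the sum of $X\otimes X^*$ over the simple $X\in\tC$, and
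$\delta\otimes X\not\cong X$. Now apply \eqref{orth}.

(c) By (a), $D/f_\psi=d(F(V_\psi))$ and
$f_\psi/\sigma(f_\psi)=\psi(F(V_{\sigma d}))$. The latter is an algebraic integer
for all $\psi$ and $\sigma$, so its inverse is one too.

(d) We have $x_\phi=\phi(F(V_\fp))$, and $M(\phi,\fp)=\fp(F(V_\phi))/f>0$ for
every $\phi$. The remaining claims follow from (a) and (b).

(e) If $\sigma(f)=f$, then $\fp(F(V_{\sigma d}))=f/\sigma(f)=1$. Hence
$F(V_{\sigma d})=\be$, and so $D/\sigma(D)=d(F(V_{\sigma d}))=1$. \sq

\subsection{Conjugate codegrees are close to each other}
Let $N$ be the order of $T$. The matrices $S$ and $T$ have entries in
$\BQ(\zeta_N)$, and they define a unitary representation of $SL_2(\BZ/N\BZ)$, see
\cite[Theorems 6.7 and 7.1]{NS}. In this representation
$h_a=\mathrm{diag}(a,a^{-1})$ acts by $\sigma_a(S)S^{-1}$, where
$\sigma_a(\zeta_N)=\zeta_N^a$, see \cite[Theorem II]{DLN}.

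The first assertion of the next lemma is due to Schopieray
\cite[Sections 4 and 5]{Sch}. We include a short proof.

\medskip
{\bf Lemma 2.3.} Let $u,v$ be vectors in a unitary representation of
$SL_2(\BZ/N\BZ)$. Assume that $h_au=\chi(a)u$ for all $a$, where $\chi$ is a
Dirichlet character of conductor $c$. If $u$ and $v$ are fixed by $T$, then
$$|\la Su,v\ra|\le c^{-1/2}\,|u|\,|v|.$$
If $c$ is odd, it suffices that $u$ and $v$ be fixed by $T^2$.

{\bf Proof.} Let $P$ be the orthogonal projection onto the $T$-fixed vectors. Put
$\ell_n=\left(\begin{smallmatrix}1&0\\ n&1\end{smallmatrix}\right)$ and
$g(n)=\la\ell_nu,u\ra$. Since $S^{-1}T^nS=\ell_{-n}$, we have
$|PSu|^2=\frac1N\sum_{n\bmod N}g(n)$.

If $a=1+nb$ is a unit, then $\ell_nT^b=T^{b/a}h_a^{-1}\ell_{n/a}$, and therefore
$g(n)=\overline{\chi(a)}\,g(n/a)$. Let $m$ be a divisor of $N$ which is not
divisible by $c$. Choose a unit $a\equiv1\pmod m$ with $\chi(a)\ne1$. The last
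identity applies to every $n$ with $\gcd(n,N)=m$, so the sum of $g(n)$ over these
$n$ vanishes. Thus only the $N/c$ multiples of $c$ contribute, and
$|PSu|^2\le|u|^2/c$.

If $c$ is odd, write the group as the product of its factors of 2-power level and
of odd level, and write $S=S_2S_o$, $T=T_2T_o$ accordingly. The element $T_o$ is a
power of $T^2$. Apply the first assertion to the odd factor and the vectors
$S_2u$ and $v$. \sq

\medskip
Let $e_\phi$ and $e'_\phi$ be the basis vectors corresponding to $V_\phi$ and
$\delta\otimes V_\phi$. They are all distinct, since $F(\delta\otimes V_\phi)$
does not contain $\be$. We record how $S$, $T$ and $h_a$ act on them.

For simple $Y$ put $\epsilon(Y)=S_{\delta,Y}/S_{\be,Y}=\pm1$. Then
$S_{\delta\otimes W,Y}=\epsilon(Y)S_{W,Y}$. Also
$\epsilon(\delta\otimes Y)=\epsilon(Y)$, because $\delta$ has trivial
self-braiding, and $\epsilon(V_\phi)=\phi(\delta)$ by \eqref{row}. Hence
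\begin{equation}\label{block}
\begin{pmatrix}\la Se_\phi,e_\psi\ra&\la Se_\phi,e'_\psi\ra\\
\la Se'_\phi,e_\psi\ra&\la Se'_\phi,e'_\psi\ra\end{pmatrix}
=\frac{M(\phi,\psi)}2\begin{pmatrix}1&\phi(\delta)\\
\psi(\delta)&\phi(\delta)\psi(\delta)\end{pmatrix}.
\end{equation}
Since $\dim(\delta)=-1$, the twist of $\delta$ is $-1$, and the double braiding of
$\delta$ with $Y$ is $-\epsilon(Y)$. Therefore
$$Te_\phi=e_\phi,\qquad Te'_\phi=\phi(\delta)e'_\phi.$$
By \eqref{row}, an automorphism $\sigma$ extending $\sigma_a$ takes the rows of $S$
indexed by $V_\phi$ and $\delta\otimes V_\phi$ to the rows indexed by
$V_{\sigma\phi}$ and $\delta\otimes V_{\sigma\phi}$. As $h_a$ is unitary, this gives
\begin{equation}\label{torus}
h_ae_{\sigma\phi}=e_\phi,\qquad h_ae'_{\sigma\phi}=e'_\phi.
\end{equation}
In particular $L\subset\BQ(\zeta_N)$, and characters of $\Gamma$ may be regarded as
Dirichlet characters modulo $N$.

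For $y\in\BC^{\Phi^-}$ and $y^+\in\BC^{\Phi^+}$ put
$$j(y,y^+)=\sum_{\phi\in\Phi^-}y_\phi e_\phi
+\frac12\sum_{\psi\in\Phi^+}y^+_\psi(e_\psi-e'_\psi).$$
This vector is fixed by $T$, its squared length is $|y|^2+\frac12|y^+|^2$, and by
\eqref{block}
\begin{equation}\label{pair}
\la Sj(y,y^+),j(z,z^+)\ra=
\tfrac12\big(\la My,z\ra+\la My,z^+\ra+\la My^+,z\ra\big).
\end{equation}

For a character $\chi\ne1$ of $\Gamma$ of conductor $c$, put $t_\chi=c^{-1/2}$ and
$\lambda_\chi(y)=\sum_{\sigma\in\Gamma}\chi(\sigma)/\sigma(y)$ for $y\in L^\times$.
Define $a_\chi,b_\chi\ge0$ by
$$a_\chi^2=\frac1{|\Gamma|}\sum_{\phi\in\Phi^-}|\lambda_\chi(f_\phi)|^2,\qquad
b_\chi^2=\frac1{|\Gamma|}\sum_{\psi\in\Phi^+}|\lambda_\chi(f_\psi)|^2.$$
Note that $a_\chi\ge|\lambda_\chi(D)|$.

\medskip
{\bf Proposition 2.1.} (a) $a_\chi^2+2b_\chi^2\le4t_\chi^2$.

(b) If the conductor of $\chi$ is odd, then $a_\chi\le t_\chi$ and
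$b_\chi\le t_\chi$.

(c) If $\Gamma$ acts simply transitively on $\Phi^-$ and on $\Phi^+$, then
$a_\chi=|\lambda_\chi(D)|$, $b_\chi=|\lambda_\chi(f)|$ and
$a_\chi+2b_\chi\le3t_\chi$.

{\bf Proof.} Let $u_\chi\in\BC^{\Phi^-}$ be the unit vector with coordinate
$|\Gamma|^{-1/2}\chi(\sigma)$ at $\sigma d$ and with all other coordinates zero. By
Lemma 2.2(a), the components $m^-\in\BC^{\Phi^-}$ and $m^+\in\BC^{\Phi^+}$ of
$Mu_\chi$ have lengths $a_\chi$ and $b_\chi$. We apply Lemma 2.3 three times. In
each case the hypothesis on $u$ holds by \eqref{torus}.

(a) Take $u=j(u_\chi,0)$ and $v=j(m^-,2m^+)$. By \eqref{pair},
$\frac12(a_\chi^2+2b_\chi^2)\le t_\chi(a_\chi^2+2b_\chi^2)^{1/2}$.

(b) Take the $T^2$-fixed vectors $u=\sum_\phi(u_\chi)_\phi(e_\phi\pm e'_\phi)$ and
$v=\sum_\psi m^\pm_\psi(e_\psi-e'_\psi)$. By \eqref{block},
$\la Su,v\ra=2|m^\pm|^2$, while $|u|\,|v|=2|m^\pm|$.

(c) The equalities are clear. Define $u^+_\chi\in\BC^{\Phi^+}$ like $u_\chi$, with
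$\fp$ in place of $d$. Then
$$\la Mu_\chi,u_{\bar\chi}\ra=\lambda_\chi(D),\qquad
\la Mu_\chi,u^+_{\bar\chi}\ra=\la Mu^+_\chi,u_{\bar\chi}\ra=\lambda_\chi(f).$$
Take $u=j(\xi_1u_\chi,\xi_2u^+_\chi)$ and $v=j(u_{\bar\chi},\xi_3u^+_{\bar\chi})$,
where the $\xi_i$ have absolute value 1 and are chosen so that the three terms of
\eqref{pair} are nonnegative. We get
$\frac12(a_\chi+2b_\chi)\le\frac32t_\chi$. \sq

\medskip
Passing to a Galois conjugate of $\cC$ changes neither $f$ nor the existence of a
spherical structure. So we may assume that $D$ is the largest of its conjugates.
If $D=f$, then $\cC$ is pseudo-unitary, and it is spherical by Lemma 2.1. {\em For
the rest of Section 2 we assume that $D<f$.} Thus $D/f$ is a totally positive
algebraic integer in $\BQ(f)$ which is smaller than 1, and so $f$ is irrational.
As $f\in L$, the degree of $f$ is 2, 3 or 4.

\subsection{If $f$ is quadratic, then $\cC$ is spherical}
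Let $k=\BQ(f)$, with conjugation $y\mapsto y'$ and norm $\Nm$. For totally positive
$y\in k$ put $\rho(y)=1/y+1/y'$ and $\lambda(y)=|1/y-1/y'|$.

By Lemma 2.2 we have $D\in k$ and $DD'\ge ff'$. Hence $f'<D'\le D<f$, and
$\lambda(D)<\lambda(f)$. The strictly convex function $y\mapsto1/y+y/(ff')$ takes
the value $\rho(f)$ at both $f'$ and $f$. Therefore
$$\rho(D)\le\frac1D+\frac D{ff'}<\rho(f).$$
Let $O$ be the orbit of $d$. The sums of $1/f_\phi$ and of $x_\phi/f_\phi$ over
$O$ are $\frac{|O|}2\rho(D)$ and $\frac{|O|}2\rho(f)$. So Lemma 2.2(d) gives
$$\sum_{\phi\in\Phi^-\setminus O}\frac{x_\phi}{f_\phi}<
\sum_{\phi\in\Phi^-\setminus O}\frac1{f_\phi}.$$
The product of the $x_\phi$ over any Galois orbit is a positive integer, so their
average over the orbit is at least 1. Consequently some $\phi\notin O$ has
irrational codegree. This forces $r=4$, $L=k$ and $\Phi^-=\{d,d',\phi,\phi'\}$,
with $\phi$ taking values in $k$. Writing $E=f_\phi$ and $x=x_\phi$, we have
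\begin{equation}\label{quad}
\rho(D)+\rho(E)=1,\qquad\rho(E/x)<\rho(E).
\end{equation}

If $y\in k$ is totally positive and $y/y'$ is a unit, then $w(y)=2+y/y'+y'/y$ is an
integer, $w(y)\ge4$, and
$$\Nm(y)=\frac{w(y)}{\rho(y)^2},\qquad
\lambda(y)^2=\rho(y)^2\Big(1-\frac4{w(y)}\Big).$$
By Lemma 2.2(c) this applies to $D$ and $E$.

\medskip
{\bf Lemma 2.4.} We have $w(E)\ge9$.

{\bf Proof.} Suppose that $w(E)\le8$. From
$$4\Nm(x)/\Nm(E)\le\rho(E/x)^2<\rho(E)^2=w(E)/\Nm(E)$$
we get $\Nm(x)=1$. Then $w(E/x)$ and $w(E)$ are distinct integers between 4 and 8
whose ratio $\rho(E/x)^2/\rho(E)^2$ is the square of a rational number. There are
no such integers. \sq

\medskip
Let $\chi$ be the nontrivial character of $\Gamma$. Its conductor is the
discriminant $\Delta$ of $k$. Write $a=a_\chi$, $b=b_\chi$ and $\rho=\rho(D)$. Then
$b\ge\lambda(f)>\lambda(D)$, and
$$a^2=\lambda(D)^2+\lambda(E)^2=
\rho^2\Big(1-\frac4{w(D)}\Big)+(1-\rho)^2\Big(1-\frac4{w(E)}\Big).$$
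Since $E$ divides $D$, we have $\Nm(E)\le\Nm(D)$, that is,
\begin{equation}\label{rho}
\rho\le\frac{\sqrt{w(D)}}{\sqrt{w(D)}+\sqrt{w(E)}}.
\end{equation}
We will use the inequality $A\rho^2+A'(1-\rho)^2\ge AA'/(A+A')$ for $A,A'>0$.

\medskip
{\bf Lemma 2.5.} We have $a^2\ge\frac15$, with equality only if $w(D)=4$, $w(E)=9$
and $\rho=\frac25$.

{\bf Proof.} If $w(D)\ge6$, then
$a^2\ge\frac13\rho^2+\frac59(1-\rho)^2\ge\frac5{24}$. If $w(D)=5$, then
$\rho<\frac37$ by \eqref{rho}, and $a^2\ge\frac15\rho^2+\frac59(1-\rho)^2>0.21$.
If $w(D)=4$, then \eqref{rho} gives
\begin{equation}\label{four}
a^2\ge\frac{\sqrt{w(E)}-2}{\sqrt{w(E)}+2}\ge\frac15,
\end{equation}
and equality throughout requires $w(E)=9$ and $\rho=\frac25$. \sq

\medskip
{\bf Proposition 2.2.} We have $D=5$ and $f=\frac{15+5\sqrt5}2$, and $\cC$ is
spherical.

{\bf Proof.} Suppose that $\Delta$ is even. By Proposition 2.1(a) we have
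$a^2+2b^2\le4/\Delta$, so $\Delta$ is 8 or 12 by Lemma 2.5. The totally positive
units of $k$ are the powers of $3+2\sqrt2$, respectively of $2+\sqrt3$. So $w$
takes the values $4,8,36,\dots$, respectively $4,6,16,\dots$. By Lemma 2.4,
$w(E)\ge36$, respectively $w(E)\ge16$.

If $w(D)=4$, then \eqref{four} gives $a^2\ge4/\Delta$, which is impossible since
$b>0$. If $w(D)>4$, then $a^2+2b^2>3\lambda(D)^2+\lambda(E)^2$. For $\Delta=8$ the
right side is at least $\frac32\rho^2+\frac89(1-\rho)^2\ge\frac{24}{43}>\frac48$.
For $\Delta=12$ it is at least $\rho^2+\frac34(1-\rho)^2\ge\frac37>\frac4{12}$.
Both are impossible.

Hence $\Delta$ is odd, and $a^2\le1/\Delta\le\frac15$ by Proposition 2.1(b). So
equality holds in Lemma 2.5. Thus $\Delta=5$, $D=5$ and
$\{E,E'\}=\{5\eta,5\eta^{-1}\}$, where $\eta=\frac{3+\sqrt5}2$.

Now $\Nm(f)$ divides 25, and $5<f<f+f'=\rho(f)\Nm(f)\le\Nm(f)$. So $\Nm(f)=25$, and
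$f/5$ is a totally positive unit between 1 and 5. Therefore $f=5\eta$. This is the
codegree of $\phi$ or of $\phi'$, and Lemma 2.1 shows that $\cC$ is spherical. \sq

\subsection{The number $f$ is not cubic}
If $f$ has degree 3 or 4, then $L=\BQ(f)$. Let $p_1\le p_2\le\dots$ be the numbers
$1/\sigma(D)$, $\sigma\in\Gamma$, so that $p_1=1/D$. Put $\rho=\Tr_{L/\BQ}(1/D)$ and
$\rho_+=\Tr_{L/\BQ}(1/f)\le1$. The following lemma is used in both degrees.

\medskip
{\bf Lemma 2.6.} If $[L:\BQ]=3$, then $p_2<\rho_+/4$. If $[L:\BQ]=4$, then
$p_2<\frac15$.

{\bf Proof.} By a theorem of Siegel \cite{Si}, the average of the conjugates of a
totally positive algebraic integer other than 1 is at least $\frac32$. So
$\Tr_{L/\BQ}(D/f)$ is at least 5, respectively at least 6. On the other hand,
$$\Tr_{L/\BQ}(D/f)=\frac Df+\sum_{\sigma\ne1}\frac{\sigma(D)}{\sigma(f)}
<1+\frac{\rho_+}{p_2}.$$
The Lemma follows. \sq

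\medskip
{\bf Proposition 2.3.} The degree of $f$ is not 3.

{\bf Proof.} Suppose that it is. Then $L$ is a cyclic cubic field. Its conductor
$c\in\{7,9,13,\dots\}$ is odd, and its discriminant is $c^2$. Let
$n=\Nm_{L/\BQ}(D)=1/(p_1p_2p_3)$. If $r=3$, then $\rho=\rho_+=1$, and $n\ge c^2$ by
\eqref{det}.

Let $r=4$. Then $\Phi^-$ consists of the orbit of $d$ and one rational character
$\phi_0$. Its codegree is an integer $h\ge2$, and $\rho=1-1/h$. By Lemma 2.2(d),
$x_{\phi_0}=h(1-\rho_+)$ is a positive integer. Hence $\rho_+\le\rho$.

The ring $K^-$ is an order in $\BZ\times{\mathcal O}_L$. By \eqref{orth}, the
coefficient of $\be$ in the idempotent $(1,0)$ is $1/h$. So the index of $K^-$ is
$hi$ for some integer $i$, and \eqref{det} gives $nh=(hi)^2c^2$. Also $h$ divides
$D$. Thus
\begin{equation}\label{n}
hc^2\mid n,\qquad h^3\mid n.
\end{equation}

We claim that $h\ne2$. Otherwise $x_{\phi_0}=1$ and $\rho_+=\frac12$. Then $\Phi^+$
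consists of the orbit of $\fp$ and one character $\psi_0$ of codegree 2. By Lemma
2.2(a),(b), each of the blocks $\Phi^-\times\Phi^-$ and $\Phi^-\times\Phi^+$ of $M$
has the following form. The $3\times3$ part indexed by the orbits has all row and
column sums equal to $\frac12$. The entry in the opposite corner is $-\frac12$,
and the other six entries are $\frac12$. Let $y$ and $y^+$ have coordinates
$(1,1,1,-3)$, with the last coordinate at $\phi_0$, respectively $\psi_0$. Then
$$\la My,y\ra=\la My,y^+\ra=\la My^+,y\ra=-12.$$
For $v=j(y,y^+)$ we get $\la Sv,v\ra=-18=-|v|^2$ from \eqref{pair}. Thus $Sv=-v$ and
$Tv=v$, contrary to $(ST)^3=S^2$. This proves the claim.

So in both ranks $\rho\ge\frac23$ and $\rho_+\le\rho$. By Lemma 2.6,
$p_1\le p_2<\rho/4$, and hence $p_3>\rho/2$. Fix $t$ with $c^{-1/2}\le t\le7^{-1/2}$.
Fourier inversion on $\Gamma$ and Proposition 2.1(b) give $p_3\le(\rho+2t)/3$. Since
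$p_1+p_2=\rho-p_3$, we have $p_1p_2>\frac\rho4(\frac{3\rho}4-p_3)$. The function
$p(\frac{3\rho}4-p)$ decreases for $p\ge\rho/2$, so
$$\frac1n>\frac\rho4\,p_3\Big(\frac{3\rho}4-p_3\Big)\ge
\frac{\rho(\rho+2t)(5\rho-8t)}{144}.$$
The right side is positive and increasing in $\rho$. We compare the resulting upper
bound for $n$ with the lower bounds $n\ge c^2$ and \eqref{n}:
$$\begin{array}{l|c|c|c|c}
\mbox{case}&\rho\ge&t&n<&n\ge\\ \hline
r=3&1&7^{-1/2}&42&49\\
h\ge4&3/4&7^{-1/2}&176&196\\
h=3,\ c=7&2/3&7^{-1/2}&491&1323\\
h=3,\ c\ge9&2/3&1/3&243&243
\end{array}$$
Each line is a contradiction. \sq

\subsection{The number $f$ is not quartic}
Suppose that $f$ has degree 4. Then $\Gamma$ acts simply transitively on $\Phi^-$
and on $\Phi^+$. Put $z^-_\sigma=4/\sigma(D)$ and $z^+_\sigma=4/\sigma(f)$, and let
$P^\pm=\prod_\sigma z^\pm_\sigma$. Let $m$ be the index of the order $K^+$ in
${\mathcal O}_L$. By \eqref{det}, and because $f$ divides $D$,
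\begin{equation}\label{P}
P^-\le P^+=\frac{256}{m^2\disc(L)}.
\end{equation}
In this subsection sums over $\chi$ run over the three nontrivial characters of
$\Gamma$. By Fourier inversion,
$z^-_\sigma=1+\sum_\chi\lambda_\chi(D)\bar\chi(\sigma)$, and similarly for $z^+$
with $f$ in place of $D$.

\medskip
{\bf Lemma 2.7.} Let $\frac12\le s<1$.

(a) If $\sum b_\chi\le s$, then $P^+\ge(1-s^2)(1-(1-s)^2)$.

(b) If $\sum a_\chi\le s$, then $P^-\ge(1-s^2)(1-(\sqrt2-s)^2)$.

{\bf Proof.} An even character of order 2 has conductor at least 5, and at least 8
if the conductor is even. An even character of order 4 has conductor at least 15,
and at least 16 if the conductor is even. So Proposition 2.1(a),(b) gives
$b_\chi\le\frac12$ and $a_\chi\le\frac1{\sqrt2}$ for $\chi$ of order 2. It gives the
same bounds for $\sqrt2\,b_\chi$ and $\sqrt2\,a_\chi$ when $\chi$ has order 4.

Put $\kappa=\frac12$, $z=z^+$ in case (a), and $\kappa=\frac1{\sqrt2}$, $z=z^-$ in
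case (b). For $\sigma\ne\tau$, the Fourier expansion of $z_\sigma+z_\tau-2$ involves
either a single character of order 2 or just the two characters of order 4. Hence
$z_\sigma+z_\tau\ge2-2\kappa$. Also $|z_\sigma-1|\le s$ and $\sum z_\sigma=4$. Thus
$z$ is majorized by the positive vector
$$(1-s,\ 1-2\kappa+s,\ 1+2\kappa-s,\ 1+s).$$
The product of the coordinates is Schur concave, and the Lemma follows. \sq

\medskip
{\bf Proposition 2.4.} The degree of $f$ is not 4.

{\bf Proof.} Recall that $\disc(L)$ is the product of the conductors of the three
characters. If $L$ is biquadratic, the triple of conductors is $(5,8,40)$, or else
it is termwise at least $(5,12,60)$ or $(8,12,24)$. If $L$ is cyclic, the triple is
$(5,15,15)$, $(8,16,16)$ or $(17,17,17)$, or else it is termwise at least
$(5,20,20)$. There are three cases.

{\em Case 1: the triple is neither $(5,8,40)$ nor $(5,15,15)$.} Then
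$\sum t_\chi\le2/\sqrt5<0.895$ and $\disc(L)\ge2000$, so $P^\pm\le0.128$. For $s=0.93$
the bound in Lemma 2.7(a) exceeds $0.134$. Hence $\sum b_\chi>0.93$. By Proposition
2.1(c), $\sum a_\chi<3\cdot0.895-2\cdot0.93=0.825$. Now Lemma 2.7(b) gives $P^->0.2$,
a contradiction.

{\em Case 2: $L=\BQ(\sqrt2,\sqrt5)$.} Here $\sum t_\chi<0.959$ and $\disc(L)=1600$.

Suppose that $m=1$, and let $\chi$ be the character of conductor 8. Then
$\sqrt2\in K^+$, so $\Tr_{L/\BQ}(\sqrt2/f)=\sqrt2\,\lambda_\chi(f)$ is an integer by
\eqref{orth}. Since $b_\chi\le\frac12$, this integer is zero. The other two $b$'s add
up to at most $5^{-1/2}+20^{-1/2}<0.7$. So Lemma 2.7(a) gives $P^+>0.46$, whereas
$P^+=0.16$ by \eqref{P}.

Hence $m\ge2$ and $P^\pm\le0.04$. For $s=0.979$ the bound in Lemma 2.7(a) exceeds
$0.041$. So $\sum b_\chi>0.979$, and $\sum a_\chi<3\cdot0.959-2\cdot0.979=0.919$. Now
Lemma 2.7(b) gives $P^->0.11$, a contradiction.

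{\em Case 3: $L=\BQ(\zeta_{15})\cap{\mathbb R}$.} Here $P^-\le256/1125<0.23$. By
Proposition 2.1(b), the four numbers $z^-_\sigma$ can be written as
$$1+l\pm2x,\qquad1-l\pm2y,$$
where $0\le l\le5^{-1/2}$, $x,y\ge0$ and $x^2+y^2\le\frac1{15}$. Thus
$$P^-=((1+l)^2-4x^2)((1-l)^2-4y^2).$$
By Lemma 2.6 two of the four numbers are smaller than $0.8$. So $1+l-2x<0.8$ or
$1-l+2y<0.8$.

In the first case $l<0.32$, and
$$P^-\ge(1-l^2)^2-\tfrac4{15}(1+l)^2>0.34.$$
In the second case $0\le2y<l-0.2$, and
$$P^-\ge\big(1.2^2-\tfrac4{15}\big)\cdot0.8\,(1.2-2l)>0.28.$$
Both are contradictions. \sq

\medskip
Thus $D<f$ is possible only in the situation of Proposition 2.2. The Main Theorem
is proved.

\section{Appendix}
In the appendix to \cite{O1}, P.~Etingof adapted an argument of E.~Landau \cite{L}
to bound the dimension of a semisimple Hopf algebra in terms of the number of its
irreducible representations. Here we combine that argument with Lemma 2.3. Let
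$\cC$ be a fusion category of any rank, and let $L(\cC)$ be the field generated by
the dimensions of the objects of $\tC$.

\medskip
{\bf Theorem 3.1.} For every $r$ there is a number $c(r)$ with the following
property. If $\cC$ has rank $r$ and $\FPdim(\cC)\notin\BZ$, then $L(\cC)$ contains a
subfield other than $\BQ$ of conductor at most $c(r)$.

\medskip
{\bf Remark.} There are only finitely many fusion categories of rank $r$ with
integer Frobenius-Perron dimension \cite[Proposition 8.38]{ENO}. So an infinite
family of fusion categories of rank $r$ would have an infinite subfamily in which
all the fields $L(\cC)$ contain one fixed field other than $\BQ$. Also, only
finitely many fields of prime degree occur as $L(\cC)$ in rank $r$.

\begin{proof}
Let $E$ run over the irreducible representations of $K(\tC)\otimes\BC$, and let
$c_E$ be the formal codegrees of $\tC$. By \cite[Section 2]{O2}, they are totally
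positive algebraic integers in $L=L(\cC)$, one of them is $2\FPdim(\cC)$, and
\begin{equation}\label{class}
\sum_E\frac{\dim E}{c_E}=1.
\end{equation}
Moreover, each $E$ gives a simple summand $V_E$ of $I(\be)$ with twist 1 and
$S_{\be,V_E}=1/c_E$. Formulas \eqref{row} and \eqref{torus} remain valid for the
conjugates of $d$, and $[L:\BQ]\le r$. Apply Lemma 2.3 to
$u=\sum_\sigma\chi(\sigma)e_{\sigma d}$ and the basis vector of $V_E$. For each
character $\chi$ of $\Gal(L/\BQ)$ of conductor $c$ we get
$$\Big|\sum_{\sigma\in\Gal(L/\BQ)}\frac{\chi(\sigma)}{\sigma(c_E)}\Big|\le\sqrt{r/c}.$$

Suppose that the theorem fails. Then there is a sequence of categories of rank $r$
with $\FPdim(\cC)\notin\BZ$ along which the least conductor of a nontrivial
character of $\Gal(L/\BQ)$ tends to infinity. By Fourier inversion,
$1/c_E-1/\sigma(c_E)\to0$ uniformly in $E$ and $\sigma$. Pass to a subsequence in
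which the number and the dimensions of the representations $E$ are constant, and in
which each $c_E$ has a limit in $[1,\infty]$.

If $c_E$ has a finite limit, then all its conjugates have the same limit. There are
only finitely many algebraic integers of bounded degree with bounded conjugates. So
$c_E$ is eventually constant and equal to its conjugates, that is, it is a fixed
integer. The sum of the terms of \eqref{class} with bounded $c_E$ is therefore
eventually constant. This sum tends to 1, so it equals 1, and there are no other
terms. Hence eventually all the $c_E$ are integers. Then the algebraic integer
$\FPdim(\cC)$ is rational, a contradiction.
\end{proof}

\begin{thebibliography}{EGNO}
\bibitem[DLN]{DLN} C.~Dong, X.~Lin, S.-H.~Ng, {\em Congruence property in conformal
field theory}, Algebra Number Theory {\bf 9} (2015), 2121--2166.
\bibitem[DPP]{DPP} J.~Dong, S.~Palcoux, A.~Plessis, {\em Classifying Grothendieck
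rings of pivotal fusion categories of rank four}, arXiv:2609.33272.
\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, {\em Tensor
categories}, Math. Surveys Monogr. {\bf 205}, AMS, 2015.
\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik, {\em On fusion categories},
Ann. of Math. {\bf 162} (2005), 581--642.
\bibitem[L]{L} E.~Landau, {\em \"Uber die Klassenzahl der bin\"aren quadratischen
Formen von negativer Discriminante}, Math. Ann. {\bf 56} (1903), 671--676.
\bibitem[M]{M} M.~M\"uger, {\em From subfactors to categories and topology II},
J. Pure Appl. Algebra {\bf 180} (2003), 159--219.
\bibitem[NS]{NS} S.-H.~Ng, P.~Schauenburg, {\em Congruence subgroups and generalized
Frobenius-Schur indicators}, Comm. Math. Phys. {\bf 300} (2010), 1--46.
\bibitem[O1]{O1} V.~Ostrik, {\em Fusion categories of rank 2}, Math. Res. Lett.
{\bf 10} (2003), 177--183.
\bibitem[O2]{O2} V.~Ostrik, {\em Pivotal fusion categories of rank 3}, Mosc. Math. J.
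{\bf 15} (2015), 373--396; arXiv:1309.4822.
\bibitem[Sch]{Sch} A.~Schopieray, {\em The dimension block of a spherical fusion
category}, arXiv:2609.35287.
\bibitem[Si]{Si} C.~L.~Siegel, {\em The trace of totally positive and real algebraic
integers}, Ann. of Math. {\bf 46} (1945), 302--312.
\end{thebibliography}
\end{document}
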